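# An Erdős–Gallai theorem for simplicial complexes with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshulam, Newman and Rabinovich proved that a $d$-dimensional simplicial complex of density $\gamma$ contains a simple $d$-cycle of size $\Omega(\sqrt{\gamma/d})$. They asked for the correct order of magnitude. We show that, over every field, there is a simple $d$-cycle of size at least $(\gamma-1)^d/136$. The exponent $d$ is best possible. The main step is to prove that the branch-width of any matroid is at most 34 times the size of its largest circuit.

## 1. Introduction

For a finite matroid $M$ with ground set $E$ and rank function $r$, let $c(M)$ be the size of a largest circuit, or $0$ if there is none. If $M$ is nonempty and loopless, its *density* is
$$\gamma(M)=\max_{\emptyset\ne A\subseteq E}\frac{|A|}{r(A)}.$$

Fix a field $\mathbb F$ and a finite simplicial complex $K$ of dimension $d\ge1$, with $f_i(K)$ faces of dimension $i$. The $d$-faces form a matroid in which $r(A)$ is the dimension of the span of $\{\partial\sigma:\sigma\in A\}$ over $\mathbb F$. Its circuits are the supports of the *simple $d$-cycles*, that is, the nonzero $d$-cycles with inclusion-minimal support.

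Write $c_d(K)$ and $\gamma_d(K)$ for the two parameters of this matroid. Then $\gamma_d(K)\ge f_d(K)/f_{d-1}(K)$, and $\gamma_d(K)>1$ exactly when $K$ has a nonzero $d$-cycle. Unlike [13], we do not round the density up to an integer.

### Previous results

For graphs, Erdős and Gallai [6] proved that $c_1$ is at least linear in the density. For $d\ge2$, the best bound I am aware of is due to Meshulam, Newman and Rabinovich [13]:
$$c_d(K)\ \ge\ \sqrt{\frac{2\gamma_d(K)}{d+1}}-1\ \ge\ \sqrt{\frac{2}{d+1}\cdot\frac{f_d(K)}{f_{d-1}(K)}}-1 .$$
They asked where the truth lies between $\gamma^{1/2}$ and the order $\gamma^d$ attained by complete complexes. They also asked what happens when $\gamma\le d^3$, where their bound gives nothing.

For general matroids they proved $\gamma(M)\le s_M\big(\binom{c(M)}2\big)$, where $s_M(t)$ is the largest size of a set of rank at most $t$.

It is also known that branch-width, defined in Section 4, is $O(c(M)^2)$. This follows from bounds on depth parameters [4, 10], which go back to a lemma of Seymour (see [5]). Linear bounds were known for graphic matroids (Birmelé [1]) and for cographic matroids (Briański, Joret and Seweryn [3]).

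### New results

For real $x$, put $\binom xd=x(x-1)\cdots(x-d+1)/d!$. This is increasing for $x\ge d-1$.

**Theorem 1.** *Let $K$ be a $d$-dimensional complex with $\gamma_d(K)\ge\gamma>1$, over any field. Then*
$$c_d(K)\ \ge\ \frac1{68(d+1)}\binom{d\gamma-1}{d}\ \ge\ \frac{(\gamma-1)^d}{136}.\tag{1}$$
*Moreover,*
$$c_d(K)\ \ge\ \frac{1-1/\gamma}{185(d+1)}\binom{(d+1)\gamma-1}{d}.\tag{2}$$
*In particular, if $f_d(K)>\big(1+(136k)^{1/d}\big)f_{d-1}(K)$, then $K$ contains a simple $d$-cycle with more than $k$ faces of dimension $d$.*

The complete $d$-complex on $n$ vertices has $\binom n{d+1}$ faces of dimension $d$ and rank $\binom{n-1}d$. With $\gamma=n/(d+1)$, it therefore has density at least $\gamma$ and satisfies
$$c_d\le\binom{(d+1)\gamma-1}{d}+1 .$$
So for fixed $d$, the least possible value of $c_d$ at density at least $\gamma$ is $\Theta(\gamma^d)$. The same holds when density is measured by $f_d/f_{d-1}$. This answers the first question of [13].

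For all $\gamma\ge2$, the bound (2) matches this example up to a factor $O(d)$. This includes the range $2\le\gamma\le d^3$ of the second question. For instance, density $2$ already forces a simple cycle of size $4^{d-o(d)}$, and the base $4$ is optimal. We do not determine the best constant factor.

Theorem 1 follows from two results on arbitrary matroids.

**Theorem 2.** *Every matroid $M$ has branch-width at most $34\,c(M)$.*

This is optimal up to the constant, since $U_{r,3r}$ has branch-width $r$ and its circuits have size $r+1$.

**Theorem 3.** *Let $M$ be a loopless matroid with a circuit, and let $0<\varepsilon\le1$. There is a nonempty set $X\subseteq E$ with*
$$r(X)\le \frac{68\,c(M)}{\varepsilon}\qquad\text{and}\qquad |X|\ge\gamma(M)\cdot\max\{1,(1-\varepsilon)r(X)\}.$$

Taking $\varepsilon=1$ gives $\gamma(M)\le s_M(68\,c(M))$. For simple $\mathbb F_q$-representable matroids, this yields $c(M)\ge\frac1{68}\log_q\gamma(M)$, compared with $\sqrt{2\log_q\gamma(M)}$ in [13]. Projective geometries show that the new order is optimal.

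### Method

As in [5, 13], we repeatedly contract a largest circuit. Circuits of nearly equal size in this sequence are skew. The key fact, Proposition 7, is that skew circuits whose sizes are within $a$ of the maximum can only be $O(a)$-linked, once one of them is discarded. A related qualitative statement for two circuits in a binary matroid is due to McGuinness [12]. We measure the cost of each contraction by the rank function of a tangle, and a covering argument bounds the total cost by $O(c(M))$.

Beyond elementary matroid theory [14], we use Tutte's linking theorem, the duality between tangles and branch-width, and Lovász's form of the Kruskal–Katona theorem. Each is stated where it is needed.

## 2. Preliminaries

We write $X+x$ for $X\cup\{x\}$, and $\nu(X)=|X|-r(X)$ for the *nullity* of $X$. For disjoint $X,Y\subseteq E$, put
$$\lambda_M(X)=r(X)+r(E-X)-r(E),\qquad \kappa_M(X,Y)=\min_{X\subseteq U\subseteq E-Y}\lambda_M(U).$$
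The function $\lambda_M$ is symmetric and submodular.

Disjoint sets $X_1,\dots,X_m$ are *skew* if $r(\bigcup X_i)=\sum r(X_i)$. Equivalently, the restriction to their union is the direct sum of the restrictions to the $X_i$. Every circuit of $M/A$ has the form $C-A$ for a circuit $C$ of $M$, so $c$ does not increase under taking minors.

Suppose that $Z$ is a union of circuits and $\nu(Z)=2$. Then $(M|Z)^*$ is loopless of rank two, so its hyperplanes are its parallel classes. Thus $Z$ is partitioned into at least two nonempty *classes*, and the circuits contained in $Z$ are exactly the complements in $Z$ of the classes. If there are exactly three classes, we call $Z$ a *theta* and call the classes its *branches*.

**Lemma 4.**

(a) *If $D_1,D_2$ are distinct intersecting circuits with $\nu(D_1\cup D_2)\le2$, then some circuit contains $D_1\triangle D_2$.*

(b) *Let $C$ be a circuit of $M$, and let $P$ be a circuit of $M/C$ that is not a circuit of $M$. Then $C\cup P$ is a union of circuits and has nullity two. Its classes are $P$ and $q\ge2$ classes partitioning $C$. Hence $M$ has a circuit $P\cup S$ with $S\subseteq C$ and $|S|\ge(1-1/q)|C|\ge|C|/2$.*

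(c) *Suppose that $C_i$ is a circuit of $M/(C_1\cup\dots\cup C_{i-1})$ for $1\le i\le m$, as is the case for skew circuits. Let $Y=\bigcup C_i$, and let $D$ be a circuit of $M/Y$. Then $M$ has a circuit $D'$ with $D'-Y=D$ that, for each $i$, either avoids $C_i$ or contains at least half of $C_i$. In particular, if $D$ is not a circuit of $M$, then*
$$|D|\le c(M)-\tfrac12\min_i|C_i|.$$

*Proof.* (a) The union has nullity exactly two, and $D_1-D_2$ and $D_2-D_1$ are classes. Take the complement of a class contained in $D_1\cap D_2$.

(b) We have $\nu(C\cup P)=\nu(C)+\nu_{M/C}(P)=2$, and $P$ extends to a circuit inside $C\cup P$. Since $C$ is a circuit, $P$ is a class. Since $P$ is not a circuit, $C$ is not a single class. Take the complement of a smallest class in $C$.

(c) Undo the contractions of $C_m,\dots,C_1$ one at a time. At each step, keep the current set if it is still a circuit, and otherwise extend it using (b). ∎

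The next lemma is a standard form of Tutte's linking theorem; compare [9].

**Lemma 5.** *Let $X,Y$ be skew sets in $M$. There is a set $J\subseteq E-(X\cup Y)$ that is independent in both $M/X$ and $M/Y$, and has nullity $\kappa_M(X,Y)$ in $M/(X\cup Y)$. In particular, no circuit of $M$ contained in $X\cup J$ or in $Y\cup J$ meets $J$.*

*Proof.* Tutte's linking theorem [16] says that $\kappa_M(X,Y)$ is the maximum, over $J\subseteq E-(X\cup Y)$, of
$$h(J)=r(X\cup J)+r(Y\cup J)-r(X\cup Y\cup J)-r(J).$$
Choose an inclusion-minimal maximizer $J$.

Suppose that some $e\in J$ is spanned by $X\cup(J-e)$. Removing $e$ leaves the first and third terms unchanged. By submodularity, it does not decrease $r(Y\cup J)-r(J)$. This contradicts minimality. So $J$ is independent in $M/X$, and by symmetry in $M/Y$.

Since $X$ and $Y$ are skew, it follows that $h(J)=|J|+r(X\cup Y)-r(X\cup Y\cup J)$. This is the nullity of $J$ in $M/(X\cup Y)$. ∎

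## 3. Skew circuits of nearly maximum size

**Lemma 6.** *Let $g>0$ and $0\le a\le g/6$. Let $H$ be a matroid whose ground set is the disjoint union of a spanning theta $\Theta$ and an independent set $T$. Suppose that:*

- *$|\Theta|\ge3g/2$, and at least two branches of $\Theta$ have size at least $g/2$;*
- *every circuit meeting $T$ has size at most $\ell:=g/2+a$.*

*Then $|T|\le3a$.*

*Proof.* Let $P_1,P_2,P_3$ be the branches.

**Step 1.** *For each $x\in T$ there are an index $i$ and a set $Q_x\subsetneq P_i$ such that, with $\{i,j,h\}=\{1,2,3\}$, the following are circuits:*
$$(P_i-Q_x)+x,\qquad (Q_x\cup P_j)+x,\qquad (Q_x\cup P_h)+x.\tag{3}$$

The dual of $H|(\Theta+x)$ is loopless of rank three. Call its rank-one flats *points* and its rank-two flats *lines*. The circuits of $H|(\Theta+x)$ are the complements of the lines. Thus the three sets $P_i+x$ are lines, $\{x\}$ is a point, and each branch is a disjoint union of points.

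Call a line a *transversal* if it is spanned by points from two different branches. A transversal differs from each line $P_i+x$, so it avoids $x$ and contains at most one point of each branch. Its complement is a circuit containing $x$. Hence any two transversals $L,L'$ satisfy
$$|\Theta-L|+|\Theta-L'|<2\ell\le 4g/3<|\Theta|.\tag{4}$$

Suppose that a point $p\subseteq P_i$ lies on distinct transversals $L,L'$. Then $L\cap L'=p$. Each element of $\Theta-P_i$ is missed by at least one of the two lines, and each element of $P_i-p$ is missed by both. By (4), $2|P_i-p|<|P_i|$, so $p$ contains more than half of $P_i$. Consequently:

($*$) Each branch has at most one point that lies on two distinct transversals.

If some branch has at least two points, then every point of the other two branches lies on two distinct transversals. By ($*$), these other branches are then single points. So in all cases we can choose $i$ such that the other branches $P_j,P_h$ are points.

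Let $L_0$ be the line spanned by $P_j$ and $P_h$. Put $Q_x=L_0\cap P_i$ and $S=P_i-Q_x$. The complement $S+x$ of $L_0$ is a circuit, and $S\neq\emptyset$ because $x$ is not a loop of $H$.

Every point in $S$ lies on two distinct transversals, one through $P_j$ and one through $P_h$. By ($*$), $S$ is a single point. These two transversals are therefore exactly $S\cup P_j$ and $S\cup P_h$. Their complements are the remaining circuits in (3).

**Step 2.** For each $x\in T$, fix $i$ and $Q_x$ as in Step 1, and call $i$ the *type* of $x$. We show that at most $a$ elements have a given type $i$.

Label the other two branches so that $|P_j|\ge g/2$. By (3), every $x$ of type $i$ satisfies
$$0\le|Q_x|\le a-1\qquad\text{and}\qquad|Q_x|\le\ell-|P_h|.\tag{5}$$
It therefore suffices to show that distinct $x,y$ of type $i$ have $|Q_x|\ne|Q_y|$. We rule out the two ways in which the sizes could be equal.

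First suppose that $Q_x=Q_y=Q$. The sets $S=P_i-Q$ and $S'=Q\cup P_j$ partition the circuit $P_i\cup P_j$. By (3), each of them spans both $x$ and $y$. Submodularity gives
$$r(\{x,y\})\le r(S)+r(S')-r(P_i\cup P_j)\le1,$$
contradicting the independence of $T$.

Now suppose that neither of $Q_x,Q_y$ contains the other. The circuits
$$D_1=(P_i-Q_x)+x,\qquad D_2=(Q_y\cup P_j)+y$$
intersect in $Q_y-Q_x\ne\emptyset$. Their union misses $Q_x-Q_y\neq\emptyset$. Hence $(D_1\cup D_2)-\{x,y\}$ is a proper subset of the circuit $P_i\cup P_j$, and $\nu(D_1\cup D_2)\le2$.

By Lemma 4(a), some circuit contains $D_1\triangle D_2$. This circuit contains $x$, $y$ and all of $(P_i\cup P_j)-(Q_x\cup Q_y)$. By (5), its size is strictly greater than
$$|P_i|+|P_j|-a-(\ell-|P_h|)=|\Theta|-a-\ell\ \ge\ g-2a\ \ge\ \ell .$$
This contradicts the hypothesis. Summing over the three types gives $|T|\le 3a$. ∎

**Proposition 7.** *Let $g>0$ and $0\le a\le g/6$. Let $N$ be a matroid with $c(N)\le g+a$, and let $C_0,C_1,\dots,C_m$ be skew circuits of $N$, each of size at least $g$. After discarding at most one of $C_1,\dots,C_m$, the union $Y$ of those that remain satisfies*
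$$\kappa_N(C_0,Y)\le3a.$$

*Proof.* Let $Y_0=C_1\cup\dots\cup C_m$. We may assume that $m\ge2$ and $\kappa_N(C_0,Y_0)>0$, since otherwise the assertion is immediate.

**Building a theta.** Apply Lemma 5 to $C_0$ and $Y_0$, obtaining a set $J_0$. It contains a circuit $D$ of $N/(C_0\cup Y_0)$.

The sets $C_1,\dots,C_m$ remain skew circuits in $N/C_0$. By Lemma 4(c), $N/C_0$ has a circuit $P$ with $P-Y_0=D$ that contains at least half of each $C_i$ it meets. Let $t$ be the number of these circuits that $P$ meets. Since $J_0$ is independent in $N/C_0$, we have $t\ge1$.

The set $P$ lies in $Y_0\cup J_0$ and meets $J_0$, so it is not a circuit of $N$. Apply Lemma 4(b) to $C_0$ and $P$, obtaining $q\ge2$ classes in $C_0$. Since $|P|>tg/2$,
$$\frac{7g}6\ \ge\ c(N)\ >\ \frac{tg}2+\Big(1-\frac1q\Big)g .$$
This forces $t=1$ and $q=2$. Thus $\Theta=C_0\cup P$ is a theta with $|\Theta|\ge3g/2$. Its branch $P$ and the larger branch in $C_0$ both have size at least $g/2$.

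Relabel so that $P$ meets $C_1$, and put $Y=C_2\cup\dots\cup C_m$. We claim that $\Theta$ and $Y$ are skew. The set $C_0\cup Y_0\cup D$ has nullity $m+2$. Its subset $\Theta\cup Y$ omits an element of the circuit $C_1$, because $P$ and $C_1$ are distinct circuits of $N/C_0$. Hence
$$\nu(\Theta\cup Y)\le m+1=\nu(\Theta)+\nu(Y),$$
which proves the claim.

**Bounding the linkage.** Apply Lemma 5 to $\Theta$ and $Y$, obtaining a set $J$. Let $B$ be a maximal subset of $J$ that is independent in $N/(\Theta\cup Y)$, and let $T=J-B$. Then $|T|=\kappa_N(\Theta,Y)$. Consider
$$H=\big(N/(Y\cup B)\big)\,\big|\,(\Theta\cup T).$$

We have $r(\Theta\cup Y\cup B)=r(\Theta)+r(Y)+|B|$, so $H|\Theta=N|\Theta$. By maximality of $B$, the set $\Theta$ spans $H$. Since $J$ is independent in $N/Y$, the set $T$ is independent in $H$.

A circuit of $H$ that meets $T$ extends to a circuit $D'$ of $N/Y$ contained in $\Theta\cup J$. Since $D'$ meets $J$, it is not a circuit of $N$. Lemma 4(c) gives
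$$|D'|\le c(N)-g/2\le g/2+a.$$

So Lemma 6 applies to $H$, and $\kappa_N(C_0,Y)\le\kappa_N(\Theta,Y)=|T|\le3a$. ∎

## 4. Branch-width: proof of Theorem 2

A *branch-decomposition* of $M$ is a tree whose internal vertices have degree three and whose leaves are the elements of $E$. Each edge of the tree splits $E$ into two sets $X$ and $E-X$, and has *width* $\lambda_M(X)$. The *branch-width* of $M$ is the minimum, over all branch-decompositions, of the largest width of an edge. It is $0$ if $|E|\le1$. Some authors add $1$ to $\lambda_M$, and hence to the branch-width.

A *tangle of order $\theta$* is a family $\mathcal T$ of sets $X\subseteq E$ with $\lambda_M(X)<\theta$ such that:

1. if $\lambda_M(X)<\theta$, then $X\in\mathcal T$ or $E-X\in\mathcal T$;
2. no three members of $\mathcal T$, not necessarily distinct, cover $E$;
3. $E-e\notin\mathcal T$ for every $e\in E$.

We use the duality theorem of Robertson and Seymour [15], in its matroid form [8]: *a matroid of branch-width $\theta\ge1$ has a tangle of order $\theta$.*

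Let $M$ have branch-width $\theta\ge1$, and fix such a tangle $\mathcal T$. Write $\lambda=\lambda_M$. Following [8], define
$$\rho(X)=\min\big(\{\theta\}\cup\{\lambda(U):X\subseteq U\in\mathcal T\}\big).$$
The axioms show that $\rho$ is monotone, $\rho(\emptyset)=0$, $\rho(E)=\theta$, and $\rho(\{e\})\le\lambda(\{e\})\le1$.

The function $\rho$ is also submodular. The inequality for $X,Y$ follows from monotonicity if $\rho(X)$ or $\rho(Y)$ equals $\theta$. Otherwise, let $U,V\in\mathcal T$ attain the two minima. By axioms 1 and 2, each of $U\cap V$ and $U\cup V$ either belongs to $\mathcal T$ or has $\lambda\ge\theta$. Therefore
$$\rho(X\cap Y)+\rho(X\cup Y)\le\lambda(U\cap V)+\lambda(U\cup V)\le\rho(X)+\rho(Y).$$

**Lemma 8.** *For pairwise disjoint sets $A,X,Y\subseteq E$,*
$$\kappa_{M/A}(X,Y)\ \ge\ \min\{\rho(A\cup X),\rho(A\cup Y)\}-\rho(A).$$

*Proof.* Let $s=\kappa_{M/A}(X,Y)$. Choose a partition $(U,V)$ of $E-A$ with $X\subseteq U$, $Y\subseteq V$ and
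$$s=\lambda_{M/A}(U)=r(U\cup A)+r(V\cup A)-r(A)-r(E).$$
We may assume that $s+\rho(A)<\theta$. Choose $B\in\mathcal T$ with $A\subseteq B$ and $\lambda(B)=\rho(A)$. Put $W=U\cap B$. Submodularity gives
$$\begin{aligned}
r(U\cup B)+r(W\cup A)&\le r(U\cup A)+r(B),\\
r(V-B)+r(E-W)&\le r(V\cup A)+r(E-B),\\
r(A)+r(E)&\le r(W\cup A)+r(E-W).
\end{aligned}$$
Adding these inequalities yields $\lambda(U\cup B)\le s+\rho(A)<\theta$. By symmetry, the same bound holds for $\lambda(V\cup B)$.

One of $U\cup B$ and $V\cup B$ belongs to $\mathcal T$. Otherwise $V-B$, $U-B$ and $B$ would be three members of $\mathcal T$ covering $E$. Hence $\rho(A\cup X)$ or $\rho(A\cup Y)$ is at most $s+\rho(A)$. ∎

### The contraction sequence

Put $A_0=\emptyset$. As long as $M/A_{i-1}$ has a circuit, let $C_i$ be a largest one, and put
$$A_i=A_{i-1}\cup C_i,\qquad k_i=|C_i|,\qquad \rho_i=\rho(A_i)-\rho(A_{i-1}).$$
Suppose that the process ends with $A_n$. Then $c(M)=k_1\ge\dots\ge k_n$ and $0\le\rho_i\le k_i$.

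Every element $e\notin A_n$ is a coloop of $M/A_n$, and hence of $M$. Thus $\rho(\{e\})=0$ for these elements, and
$$\sum_{i=1}^n\rho_i=\rho(A_n)=\rho(E)=\theta.\tag{6}$$
For $I\subseteq\{p,\dots,n\}$, adding the circuits in increasing order of index and using submodularity gives
$$\rho\Big(A_{p-1}\cup\bigcup_{j\in I}C_j\Big)-\rho(A_{p-1})\ \ge\ \sum_{j\in I}\rho_j.\tag{7}$$

**Lemma 9.** *Let $i\in G\subseteq\{1,\dots,n\}$. Suppose that every $j\in G$ satisfies $\rho_j\le\rho_i$ and $|k_j-k_i|<\rho_i/14$. Then*
$$\sum_{j\in G}\rho_j\le\tfrac{17}7\rho_i.$$

*Proof.* Let $p=\min G$ and $p'=\max G$. Put
$$N=M/A_{p-1},\qquad g=k_{p'},\qquad a=k_p-k_{p'}.$$
Then $c(N)=g+a$. Also $a<\rho_i/7\le k_p/7$, so $a\le g/6$.

For $p<j\le p'$, the set $C_j$ is a circuit of $N/(C_p\cup\dots\cup C_{j-1})$. If it were not a circuit of $N$, Lemma 4(c) would give $c(N)\ge3g/2$, which is false. Thus $C_p,\dots,C_{p'}$ are all circuits of $N$. By construction, their union has rank $\sum_{j=p}^{p'}(k_j-1)$ in $N$, so they are skew.

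Apply Proposition 7 to the circuits indexed by $G$, with $C_i$ in the role of $C_0$. We obtain $I\subseteq G-\{i\}$ with $|G-I|\le2$ and
$$\kappa_N\Big(C_i,\bigcup_{j\in I}C_j\Big)\le3a<\tfrac37\rho_i.$$
By Lemma 8 and (7), the left side is at least $\min\{\rho_i,\sum_{j\in I}\rho_j\}$. Hence $\sum_{j\in I}\rho_j<\frac37\rho_i$. The indices in $G-I$ contribute at most $2\rho_i$. ∎

### Completing the proof

We partition the indices $j$ with $\rho_j>0$ into groups, using the greedy rule from the Vitali covering lemma. Among the indices not yet assigned, choose a *centre* $i$ with $\rho_i$ largest. Its group consists of all unassigned $j$ with $|k_j-k_i|<\rho_i/14$, including $i$ itself. Repeat until all these indices are assigned. Each group satisfies the hypotheses of Lemma 9.

If the centre $i$ is chosen before the centre $j$, then
$$|k_i-k_j|\ge\rho_i/14\ge\rho_j/14.$$
So the intervals $(k_i-\rho_i/14,\ k_i]$, taken over all centres $i$, are pairwise disjoint. They lie in $(0,c(M)]$, and therefore $\sum_{\text{centres }i}\rho_i\le14\,c(M)$. By (6) and Lemma 9,
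$$\theta\le\tfrac{17}7\cdot14\,c(M)=34\,c(M).$$
This proves Theorem 2. ∎

## 5. From branch-width to density

*Proof of Theorem 3.* Write $\gamma=\gamma(M)$, $w=34\,c(M)$ and $t=w/\varepsilon$. Choose a nonempty set $A$ with $|A|=\gamma\,r(A)$. If $r(A)\le2t$, take $X=A$.

Otherwise, use Theorem 2 to choose a branch-decomposition of $N=M|A$ of width at most $w$. Subdivide an edge and root the tree at the new vertex. Associate with each vertex the set of leaves in the subtree rooted at it. Among the vertices whose set has rank greater than $t$, choose one farthest from the root, and let $X$ be its set.

This vertex is not a leaf, since $t\ge1$. The sets of its two children have rank at most $t$, so
$$t<r(X)\le2t.$$
In particular, the vertex is not the root, and $\lambda_N(X)\le w$. Since $|A-X|\le\gamma\,r(A-X)$,
$$|X|\ \ge\ \gamma\big(r(A)-r(A-X)\big)\ =\ \gamma\big(r(X)-\lambda_N(X)\big)\ \ge\ \gamma\big(r(X)-w\big).$$
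Finally, $r(X)-w$ is a positive integer, and it is at least $(1-\varepsilon)r(X)$ because $w=\varepsilon t$. ∎

It remains to see that a dense family of simplices has large rank. This is a known consequence of the work of Björner and Kalai [2], also used in [13]. We include a short proof that works over every field.

**Lemma 10.** *Let $X$ be a nonempty set of $d$-simplices, and write $r(X)=\binom xd$ with real $x\ge d$. Then*
$$|X|\le\frac{x+1}{d+1}\,r(X).$$

*Proof.* Let $Z$ be the space of $d$-cycles supported on $X$, and let $B$ be the span of the boundaries of the members of $X$. Then $\dim B=r(X)$ and $\dim Z=|X|-r(X)$.

Order the vertices. For distinct simplices of equal dimension, put $\sigma>\tau$ if the largest vertex of $\sigma\triangle\tau$ lies in $\sigma$. The *leading simplex* of a nonzero chain is the largest simplex in its support. By Gaussian elimination, the number of distinct leading simplices occurring in a space of chains equals its dimension.

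Let $z\in Z$ have leading simplex $\sigma$, and let $v\in\sigma$. Write $z=v*y+z'$, where the chains $y,z'$ avoid $v$ and $v*y$ is the cone over $y$ with apex $v$. The terms of $\partial(v*y)$ that avoid $v$ sum to $y$. But $\partial(v*y)=-\partial z'$ avoids $v$ entirely. Hence $y=\partial(v*y)\in B$, and the leading simplex of $y$ is $\sigma-v$.

Thus every $d$-element subset of a leading simplex of $Z$ is a leading simplex of $B$.

Lovász's form of the Kruskal–Katona theorem ([11, Problem 13.31]; see also [7]) says that a family of $\binom u{d+1}$ sets of size $d+1$, with real $u\ge d+1$, has at least $\binom ud$ distinct subsets of size $d$. It follows that $\dim Z\le\binom x{d+1}$, and so
$$|X|\le\binom xd+\binom x{d+1}=\frac{x+1}{d+1}\binom xd.\qquad∎$$

*Proof of Theorem 1.* The matroid of $K$ is loopless, and it has a circuit because $\gamma_d(K)>1$. Apply Theorem 3 with $\varepsilon=1/(d+1)$. We obtain a nonempty set $X$ of $d$-faces with
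$$r(X)\le68(d+1)\,c_d(K)\qquad\text{and}\qquad|X|\ge\frac{d\gamma}{d+1}\,r(X).$$
Write $r(X)=\binom xd$ with $x\ge d$. Lemma 10 gives $x\ge d\gamma-1>d-1$. Therefore
$$68(d+1)\,c_d(K)\ \ge\ \binom{d\gamma-1}d\ \ge\ \frac{d^d}{d!}(\gamma-1)^d\ \ge\ \frac{d+1}2(\gamma-1)^d,$$
where the last step uses $d^d/d!\ge d$. This proves (1).

For (2), note that $\binom{d\gamma-1}d=(1-1/\gamma)\binom{d\gamma}d$, and that
$$\frac{\binom{(d+1)\gamma-1}d}{\binom{d\gamma}d}=\prod_{j=0}^{d-1}\Big(1+\frac{\gamma-1}{d\gamma-j}\Big)\le\Big(1+\frac1d\Big)^d<e.$$
Since $68e<185$, (2) follows from the first inequality in (1). The final assertion of the theorem is (1) with $\gamma=f_d(K)/f_{d-1}(K)$. ∎

## References

1. E. Birmelé, Tree-width and circumference of graphs, *J. Graph Theory* 43 (2003), 24–25.
2. A. Björner and G. Kalai, An extended Euler–Poincaré theorem, *Acta Math.* 161 (1988), 279–303.
3. M. Briański, G. Joret and M. T. Seweryn, Pathwidth vs cocircumference, arXiv:2306.03621.
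4. M. DeVos, O. Kwon and S. Oum, Branch-depth: generalizing tree-depth of graphs, arXiv:1903.11988.
5. G. Ding, B. Oporowski and J. Oxley, On infinite antichains of matroids, *J. Combin. Theory Ser. B* 63 (1995), 21–40.
6. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
7. P. Frankl, A new short proof for the Kruskal–Katona theorem, *Discrete Math.* 48 (1984), 327–329.
8. J. Geelen, B. Gerards, N. Robertson and G. Whittle, Obstructions to branch-decomposition of matroids, *J. Combin. Theory Ser. B* 96 (2006), 560–570.
9. J. Geelen, B. Gerards and G. Whittle, Excluding a planar graph from GF(q)-representable matroids, *J. Combin. Theory Ser. B* 97 (2007), 971–998.
10. F. Kardoš, D. Král', A. Liebenau and L. Mach, First order convergence of matroids, arXiv:1501.06518.
11. L. Lovász, *Combinatorial Problems and Exercises*, 2nd ed., AMS Chelsea, 2007.
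12. S. McGuinness, Skew circuits and circumference in a binary matroid, arXiv:2406.13861.
13. R. Meshulam, I. Newman and Y. Rabinovich, Large simple d-cycles in simplicial complexes, *Israel J. Math.* 256 (2023), 581–597. Statements are quoted from arXiv:1910.04605.
14. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
15. N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, *J. Combin. Theory Ser. B* 52 (1991), 153–190.
16. W. T. Tutte, Menger's theorem for matroids, *J. Res. Nat. Bur. Standards Sect. B* 69B (1965), 49–53.
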